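# Areas of symplectic spheres and the finiteness of toric actions on a four-manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Karshon, Kessler and Pinsonnault that a compact symplectic four-manifold has only finitely many inequivalent toric actions. Completing the square in the adjunction formula shows that the areas of embedded symplectic spheres in a toric four-manifold do not accumulate. The edge lengths of every moment polygon are such areas. The elementary argument that handles integer edge lengths then handles the general case.

## 1. Introduction

Let $(M,\omega)$ be a compact connected symplectic four-manifold without boundary. A *toric action* on it is an effective Hamiltonian action of $T=\mathbb R^2/\mathbb Z^2$. Two toric actions are *equivalent* if they differ by a symplectomorphism of $M$ and an automorphism of $T$.

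**Theorem** (Karshon–Kessler–Pinsonnault [KKP, Theorem 1.1]). *The manifold $(M,\omega)$ admits only finitely many equivalence classes of toric actions.*

The case of integral $[\omega]$ is elementary, because the moment polygons then have integer edge lengths and a fixed area. The difficulty is that in general the periods of $\omega$ are dense in $\mathbb R$.

### Previous proofs

The proof in [KKP] uses the structure theorem for Delzant polygons: apart from triangles, each arises from a Hirzebruch trapezoid by chopping corners. It identifies $M$ with $S^2\times S^2$ or a blow-up of $\mathbb{CP}^2$, bounds the sizes of the choppings, and follows their homology classes through the construction. It then recovers the trapezoid from its area and perimeter.

The simplest earlier proof I know is that of Borisov and McDuff [McD, Theorem 1.2 and Proposition 3.1], which works in every dimension. It uses the presentation of the cohomology of a toric manifold to recover the polytope from $[\omega]$ and the facet classes $x_1,\dots,x_N$. It bounds all these classes together, using the Hodge index theorem and the toric Chern class formulas
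$$\sum x_i=c_1,\qquad \sum x_i^2=c_1^2-2c_2 .$$
Holm and Kessler [HK] adapt this method to circle actions.

Finer counting results use pseudoholomorphic curves [KKP2] or the theory of symplectic log Calabi–Yau divisors [LMN].

### What is new

The new point is that the general case can be proved in the same way as the integral case. We replace the positive integers by
$$L(M,\omega)=\Big\{\int_C\omega \;:\; C\subset M \text{ an embedded symplectic sphere}\Big\}\subset(0,\infty),$$
where each $C$ is oriented by $\omega$. This set is defined without reference to any action, and we show that it has only finitely many elements below any bound.

The only data we then need about a moment polygon are its area and the fact that its edge lengths lie in $L(M,\omega)$. We never relate the class of one edge to the class of another, and we never recover a polygon from cohomology classes. The table shows what this removes.

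| Ingredient | [KKP] | [McD] | Here |
|---|---|---|---|
| Structure theorem for Delzant polygons; blow-ups | yes | no | no |
| Number of edges in terms of $b_2(M)$ | yes | yes | no |
| Intersection numbers or relations among edge classes | yes | yes | no |
| $c_1=\sum x_i$ (the perimeter formula) | yes | yes | no |
| $c_1^2-2c_2=\sum x_i^2$ | no | yes | no |
| Area of the polygon equals the volume of $M$ | yes | no | yes |
| Adjunction for an embedded sphere | yes | no | yes |
| Negativity of the intersection form on $[\omega]^\perp$ | yes | yes | yes |

The last ingredient is the well-known fact that $b_2^+(M)=1$. We prove it directly in Lemma 1, with no complex structure, Hodge theory or classification. Unlike the Borisov–McDuff proof, ours is specific to dimension four.

The individual tools are not new. Deducing finiteness from negativity on $[\omega]^\perp$ goes back to [KKP], where it is applied to classes of a fixed negative square. Completing the square in the adjunction formula is a familiar manipulation; here it lets us treat all spheres at once, with no bound on their self-intersection. The triangle estimate in Lemma 3 is the one used for integral $[\omega]$ in [McD, §3.1], where, as I recall, it is credited to Borisov.

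## 2. Standard facts

Orient $M$ by $\omega^2$ and write $a\cdot b$ for the intersection form on $H^2(M;\mathbb R)$. Put $w=[\omega]$ and $c=c_1(TM,\omega)$. Note that $w^2>0$.

A segment with direction vector $\ell u$, where $\ell>0$ and $u\in\mathbb Z^2$ is primitive, has *lattice length* $\ell$. The group $\mathrm{AGL}(2,\mathbb Z)=\mathrm{GL}(2,\mathbb Z)\ltimes\mathbb R^2$ preserves lattice length and area. A *Delzant polygon* is a compact convex polygon whose two edges at each vertex point along a basis of $\mathbb Z^2$.

Let $\Phi\colon M\to\mathbb R^2$ be a moment map of a toric action, and let $\Delta=\Phi(M)$. We use the following textbook facts [D, Au].

**(F1)** The image $\Delta$ is a Delzant polygon. Toric actions with $\mathrm{AGL}(2,\mathbb Z)$-congruent polygons are equivalent.

This is Delzant's theorem. The congruence is realized by reparametrizing $T$ and adding a constant to $\Phi$.

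**(F2)** The action is free over the interior of $\Delta$. Over the interior of an edge, the stabilizer is the circle whose Lie algebra is orthogonal to that edge. Over a vertex with primitive outgoing edge directions $u_1,u_2$ lies a single point $p$, and in suitable Darboux coordinates at $p$,
$$\Phi=\Phi(p)+\pi|z_1|^2u_1+\pi|z_2|^2u_2 .$$

**(F3)** The area of $\Delta$ is $w^2/2$. The preimage of an edge of lattice length $\ell$ is an embedded symplectic sphere of area $\ell$.

Both values come from integrating in action–angle coordinates, where $\omega=\sum d\Phi_j\wedge d\varphi_j$ with $\varphi_j\in\mathbb R/\mathbb Z$.

In Lemma 1 we also use the fixed point formula of [DH, BV, AB]. For completeness, the appendix derives it from Stokes' theorem.

**(F4)** Let $X$ generate an action of $\mathbb R/\mathbb Z$ on $M$ with isolated fixed points $p$, with weights $m_p,n_p$ in positively oriented complex coordinates. If $\alpha$ is a closed invariant 2-form and $\iota_X\alpha=-df$, then
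$$\int_M\alpha\wedge\alpha=\sum_p\frac{f(p)^2}{m_pn_p}.$$

## 3. The proof

**Lemma 1.** *If $(M,\omega)$ admits a toric action, then the intersection form is negative definite on $w^\perp\subset H^2(M;\mathbb R)$.*

*Proof.* Choose a primitive $\xi\in\mathbb Z^2$ that is orthogonal to no edge of $\Delta$. The function $H=\langle\xi,\Phi\rangle$ generates a circle action, whose vector field $X$ satisfies $\iota_X\omega=-dH$. By (F2), its fixed points are the points $p$ over the vertices, and its weights there are the nonzero integers $m_p=\langle\xi,u_1\rangle$ and $n_p=\langle\xi,u_2\rangle$. Also by (F2), $H$ is a Morse function with even indices, so $H^1(M;\mathbb R)=0$. Since $\Delta$ is convex, $m_pn_p<0$ except at the unique minimum $p_-$ and the unique maximum $p_+$ of $H$.

Let $a\in w^\perp$. By averaging, represent $a$ by a closed invariant form $\alpha$. Then $\iota_X\alpha$ is closed, so it equals $-df$ for some function $f$. Since $H(p_-)\ne H(p_+)$, there are $s,t\in\mathbb R$ such that $g=f-sH-t$ vanishes at both $p_-$ and $p_+$. Applying (F4) to $\alpha-s\omega$ and $g$ gives
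$$a^2+s^2w^2=(a-sw)^2=\sum_{p\ne p_\pm}\frac{g(p)^2}{m_pn_p}\le0 .$$
Thus the form is negative semidefinite on $w^\perp$. It is nondegenerate there, by Poincaré duality and $w^2\neq0$. Hence it is negative definite. ∎

Call a set $L\subset(0,\infty)$ *sparse* if $L\cap(0,R]$ is finite for every $R>0$.

**Lemma 2.** *If the intersection form is negative definite on $w^\perp$, then $L(M,\omega)$ is sparse.*

*Proof.* Let $x$ be the Poincaré dual of an embedded symplectic sphere $C$ of area at most $R$, so that $0<w\cdot x\le R$. The splitting $TM|_C=TC\oplus\nu_C$ into tangent and symplectic normal bundles gives the adjunction formula $c\cdot x=2+x^2$. Equivalently,
$$(2x-c)^2=c^2-8 .$$
The right side does not depend on $C$. Write $2x-c=sw+y$ with $s\in\mathbb R$ and $y\in w^\perp$. Then
$$s=\frac{2\,w\cdot x-w\cdot c}{w^2},\qquad -y^2=s^2w^2+8-c^2 .$$
The first equation bounds $s$ independently of $C$. By definiteness, the second then bounds $y$.

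So all such classes $x$ lie in one bounded subset of $H^2(M;\mathbb R)$. They also lie in the lattice of integral classes. Hence there are finitely many of them, and finitely many areas $w\cdot x$. ∎

**Lemma 3.** *Let $L$ be sparse and let $A>0$. Up to $\mathrm{AGL}(2,\mathbb Z)$, there are only finitely many Delzant polygons of area $A$ whose edges all have lattice length in $L$.*

*Proof.* We may assume that $L$ is nonempty. Put $\varepsilon=\min L>0$ and $R=2A/\varepsilon$.

Given such a polygon $\Delta$, use $\mathrm{AGL}(2,\mathbb Z)$ to move one vertex to the origin, with its two edges along the positive axes. Then $\Delta$ lies in the first quadrant and contains $(\varepsilon,0)$ and $(0,\varepsilon)$. If $(q_1,q_2)\in\Delta$, then $\Delta$ contains the triangle with vertices $(0,0)$, $(\varepsilon,0)$, $(q_1,q_2)$, so $\varepsilon q_2/2\le A$. Likewise $\varepsilon q_1/2\le A$. Hence $\Delta\subset[0,R]^2$.

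Every edge vector of $\Delta$ therefore belongs to
$$V=\{\ell u:\ \ell\in L,\ u\in\mathbb Z^2\setminus\{0\},\ \ell\,\|u\|_\infty\le R\}.$$
This set is finite, because its defining conditions force $\ell\le R$ and $\|u\|_\infty\le R/\varepsilon$.

The counterclockwise edge vectors of a convex polygon have distinct directions and occur in order of angle. So the set of these vectors determines the polygon up to translation. There are thus at most $2^{|V|}$ congruence classes. ∎

**Proof of the Theorem.** We may assume that $(M,\omega)$ admits a toric action. By Lemmas 1 and 2, the set $L(M,\omega)$ is sparse. By (F3), the moment polygon of every toric action on $(M,\omega)$ has area $w^2/2$ and has all its lattice edge lengths in $L(M,\omega)$. By Lemma 3, these polygons fall into finitely many congruence classes. By (F1), there are finitely many equivalence classes of toric actions. ∎

## 4. Two remarks

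**Conjugacy classes.** If $H^1(M;\mathbb R)=0$, every symplectic torus action on $M$ is Hamiltonian. As observed in [KKP], the Theorem then says that the symplectomorphism group of $(M,\omega)$ has finitely many conjugacy classes of 2-tori.

**An example of Lemma 2.** Give the factors of $S^2\times S^2$ the areas $1$ and $\lambda$, with $\lambda$ irrational. The class of bidegree $(j,k)$ has area $j+k\lambda$, and these numbers are dense in $\mathbb R$. For an embedded symplectic sphere, adjunction reads $2j+2k=2+2jk$, that is, $(j-1)(k-1)=0$. So the areas of such spheres lie in the two arithmetic progressions $1+\lambda\mathbb Z$ and $\lambda+\mathbb Z$.

## Appendix: the standard proof of (F4)

Near a fixed point $p$, take coordinates in which the action is $(e^{2\pi i m_pt}z_1,e^{2\pi i n_pt}z_2)$. Put $\varphi_j=\arg(z_j)/2\pi$ and $r=|z_1|^2/|z|^2$. Using an invariant partition of unity, choose an invariant 1-form $\theta$ on the complement of the fixed points such that $\theta(X)=1$ and, near each $p$,
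$$\theta=\frac{r}{m_p}\,d\varphi_1+\frac{1-r}{n_p}\,d\varphi_2 .$$
Near $p$ we then have $\theta\wedge d\theta=dr\wedge d\varphi_1\wedge d\varphi_2/(m_pn_p)$. Its integral over a small sphere $|z|=\delta$, oriented as the boundary of a ball, is $1/(m_pn_p)$.

The function $f$ is invariant, since $Xf=-\alpha(X,X)=0$. Cartan's formula therefore gives $\iota_X(\alpha-d(f\theta))=0$. A 2-form with nonzero kernel on a four-manifold has square zero, so
$$\alpha\wedge\alpha=d\big(2f\,\theta\wedge\alpha-f^2\,\theta\wedge d\theta\big)$$
away from the fixed points.

Apply Stokes' theorem on the complement of the $\delta$-balls about the fixed points, and let $\delta\to0$. The first term contributes $O(\delta^2)$. The contribution of the second tends to $\sum_p f(p)^2/(m_pn_p)$. ∎
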